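\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\keywords{Fibrations, Massey products, Fujita decomposition, Local systems, Conormal varieties}
\subjclass[2020]{14D06, 14C30, 14D07, 32G20}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thml}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hom}{\operatorname{Hom}}
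\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\title{Massey products and finite monodromy without strictness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to B$ be a fibration of smooth projective varieties and let $W$ be a space of flat holomorphic $1$-forms on its fibers. Rizzi and Zucconi proved that $W$ generates a local system with finite monodromy if it is strict and Massey trivial. We classify all Massey trivial spaces, strict or not. We show that $W$ is Massey trivial as soon as its Massey products lie in the span of all its wedge products, and that this happens if and only if a canonical subspace of $W$, its core, comes from a fixed variety of general type after a finite base change. The core then has finite monodromy, while the rest of $W$ need not. Fibers and base have arbitrary dimension, and $f$ need not be semistable.
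\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to B$ be a surjective morphism with connected fibers between smooth complex projective varieties, of relative dimension $d\geq1$. We write $B^0$ for the set of regular values and $F_b$, or just $F$, for the fiber over $b\in B^0$. The classes of type $(k,0)$ which keep their type under parallel transport form a local system $\mD^k\subset R^kf_*\mC|_{B^0}$. We put $\mD=\mD^1$.

When $B$ is a curve, the second Fujita decomposition \cite{Fu,CD} reads
\begin{equation}
f_*\omega_{X/B}\cong\sU\oplus\sA,
\end{equation}
with $\sU$ unitary flat and $\sA$ ample. For semistable $f$ the bundle $\sU$ is the one defined by $\mD^d$, see \cite[Section 3]{RZ1}. It is semi-ample exactly when its monodromy is finite, and Catanese and Dettweiler \cite{CD} found fibered surfaces for which this fails. One therefore looks for conditions near a single fiber which force the monodromy to be finite.

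Such conditions are provided by the \emph{Massey products}, or adjoint forms, of \cite{CP,PZ}. Let $A\subset B^0$ be a polydisc and $W\subset\Gamma(A,\mD)$ a subspace. The \emph{rank} $r$ of $W$ is the rank of the subsheaf of $\Omega^1_F$ that it generates. Lift $\eta_0,\dots,\eta_r\in W$ to closed forms on $f^{-1}(A)$, take the wedge product of the liftings and contract it with a tangent vector of $A$. The result is a holomorphic $r$-form on the fiber, the Massey product of the $\eta_j$. The space $W$ is \emph{Massey trivial} if this form is always a linear combination of the $r+1$ forms $\eta_0\wedge\dots\wedge\widehat{\eta_j}\wedge\dots\wedge\eta_r$.

For fibered surfaces, Pirola and Torelli \cite{PT} proved that a Massey trivial space generates a local system with finite monodromy. Rizzi and Zucconi \cite{RZ1} extended this to semistable fibrations over a curve with fibers of any dimension, and Rizzi \cite{Ri} to semistable fibrations over any base. Both extensions assume that $W$ is \emph{strict}: $\dim W>d$ and the map $\bw^dW\to H^0(F,\omega_F)$ is injective. Spaces of rank $r<d$ are used in \cite{RZ3}, again under a strictness assumption. For $d\geq2$ strictness is a strong restriction. It forces $p_g(F)\geq\binom{\dim W}{d}$, and it fails whenever $W$ contains two independent forms coming from a curve.

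In this paper we describe all Massey trivial spaces, and we show that triviality follows from a weaker, linear condition. We need two notions.

We call $W$ \emph{Massey closed} if its Massey products lie in the image of the whole of $\bw^rW$. In other words we ask for the vanishing of the natural linear maps
\begin{equation}
\bw^{r+1}W\longrightarrow H^0(F,\Omega^r_F)\big/\operatorname{Im}\bw^rW .
\end{equation}

The \emph{core} $W^\circ$ is the intersection of the hyperplanes of $W$ that have rank less than $r$. If there are no such hyperplanes, then $W^\circ=W$ and we call $W$ \emph{nondegenerate}. The core is nonzero whenever $\dim W>r$. A strict space is nondegenerate of rank $d$, but the converse is far from true: $H^0(F,\Omega^1_F)$ is nondegenerate whenever the Albanese image of $F$ is of general type.

Following Catanese \cite{Ca}, a \emph{higher irrational pencil} is a morphism with connected fibers onto a normal variety $Y$ of maximal Albanese dimension with $q(Y)>\dim Y$. By $H^0(Y,\Omega^1_Y)$ we mean the holomorphic $1$-forms on a desingularization.

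\begin{thml}\label{A}
Let $W\subset\Gamma(A,\mD)$ have rank $r<\dim W$, and let $r^\circ$ be the rank of its core. The following are equivalent.
\begin{enumerate}[(i)]
\item $W$ is Massey closed.
\item $W$ is Massey trivial.
\item $W$ lifts to a space of closed holomorphic $1$-forms on $f^{-1}(A)$, any $r+1$ of which have zero wedge product.
\item There are a finite \'etale covering $B'\to B^0$, a smooth compactification $\overline{X}{}'$ of $X\times_BB'$ and a higher irrational pencil $h\colon\overline{X}{}'\to Y$, with $Y$ of general type and of dimension $r^\circ$, such that $W^\circ\subset h^*H^0(Y,\Omega^1_Y)$ on the fibers over a lifting of $A$ to $B'$.
\end{enumerate}
\end{thml}

For $b\in A$, let $\sK$ be the finite set of morphisms $F_b\to Y$ obtained by restricting $h$ to the fibers over the points of $B'$ above $b$.

\begin{thml}\label{B}
Let $W$ be Massey closed with $\dim W>r$. Then the local system $\mW^\circ\subset\mD$ generated by $W^\circ$ has finite monodromy. In Theorem \ref{A} one can take for $B'$ the covering defined by the subgroup of $\pi_1(B^0,b)$ that fixes $W^\circ$ pointwise. The stalk of $\mW^\circ$ is contained in
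$$
\sum_{k\in\sK}k^*H^0(Y,\Omega^1_Y),
$$
with equality if $W^\circ$ is maximal among the Massey trivial spaces of rank $r^\circ$.
\end{thml}

For strict Massey trivial $W$ these statements give back Theorems 1 and 2 of \cite{RZ1} and Theorem 1.1 of \cite{Ri}. Applications to the semi-ampleness of $f_*\omega_{X/B}$ are in Section \ref{sezesempi}.

One could hope to go further, either by proving finiteness for all of $W$, or by asking only that the Massey products be flat. Both statements are false.

\begin{thml}\label{C}
For every $d\geq2$ there is a semistable fibration over a curve, of relative dimension $d$, which carries
\begin{enumerate}[(a)]
\item a Massey trivial space $W$ of rank $d$, with $\dim W>d$ and $W^\circ\neq W$, in which every element outside $W^\circ$ has infinite monodromy orbit;
\item a nondegenerate space of rank $d$ whose Massey products all lie in $\mD^d$, and which generates a local system with infinite monodromy.
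\end{enumerate}
\end{thml}

The main step is the passage from (i) to (iii). The analogous statement for a single infinitesimal deformation is false (Remark \ref{iperell}), unless one adds hypotheses such as the absence of adjoint quadrics used in \cite{RZ2}. We use the family instead, and follow the zeros of a general form of $W$ as the fiber moves. Closedness makes the tangent spaces at these zeros into eigenvectors of a linear operator. Abel's theorem then produces a linear relation among eigenvectors, which is contradictory unless $W$ is Massey trivial. The passage from (iii) to (iv) follows the plan of \cite{PT,RZ1} and rests on a Castelnuovo--de Franchis argument in the spirit of \cite{Ca,Ran,GST}.

The paper is organized as follows. Section \ref{sezmassey} contains the definitions, and Section \ref{sezconorm} studies the zeros of $1$-forms. In Section \ref{sezchiuso} we construct the liftings of (iii), and in Section \ref{sezmon} we prove Theorems \ref{A} and \ref{B}. Section \ref{sezesempi} contains the applications and the proof of Theorem \ref{C}.

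\section{Massey products of flat $1$-forms}\label{sezmassey}

For a flat section, being of type $(k,0)$ is a holomorphic condition, so it is preserved by analytic continuation. This is why $\mD^k$ is a local system. The monodromy of $\mD$ preserves the Hodge norm given by a polarization of $X$.

Fix a polydisc $A\subset B^0$ and a subspace $W\subset\Gamma(A,\mD)$, and put $X_A=f^{-1}(A)$. For every $b\in A$ we regard $W$ as a subspace of $H^0(F_b,\Omega^1_{F_b})$. This inclusion is a $W^*$-valued $1$-form $\alpha$ on $F_b$, defined by $\langle p,\alpha\rangle=p$ for $p\in W$.

An element of $W$ is a class in $H^1(X_A,\mC)$ with zero image in $H^1(X_A,\sO)=\Gamma(A,R^1f_*\sO)$, so it is represented by a closed holomorphic form. Hence $W$ has a \emph{lifting}, that is, a closed holomorphic $W^*$-valued $1$-form $\tilde\alpha$ on $X_A$ which restricts to $\alpha$ on the fibers. Two liftings differ by a form pulled back from $A$. Everything in this section applies to any smooth projective family with connected fibers over a polydisc.

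\subsection{Rank and core}
For $x\in F_b$ put
$$
E_x=\alpha(T_xF_b)\subset W^*.
$$
The annihilator $E_x^\perp$ consists of the forms of $W$ that vanish at $x$. A nonzero holomorphic form on $F_b$ has nonzero cohomology class, so the kernel of the wedge map $\bw^kW\to H^0(F_b,\Omega^k_{F_b})$ does not depend on $b$. The rank $r$ is the largest $k$ for which this map is nonzero, and we denote the map by $\phi_b$ when $k=r$. Let $F_b^\reg$ be the dense Zariski open set where $\dim E_x=r$, and set
$$
S=\bigcap_{x\in F_b^\reg}E_x .
$$
For $\ell\in W^*$, $\theta\in\bw^{r+1}W$ and $e\in\bw^rT_xF_b$ we have
\begin{equation}\label{contraz}
\phi_b(\iota_\ell\theta)(e)=\langle\theta,\ell\wedge\alpha(e)\rangle .
\end{equation}

\begin{lem}\label{core}
The space $S$ is the kernel of the map $\ell\mapsto\phi_b\circ\iota_\ell$. It does not depend on $b$, and it is the intersection of the $E_x$ over any nonempty open subset of $F_b^\reg$. Moreover $W^\circ=S^\perp$, and $W^\circ$ is nondegenerate of rank $r^\circ=r-\dim S$.
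\end{lem}
\begin{proof}
At a point $x\in F_b^\reg$, the right side of (\ref{contraz}) vanishes for all $\theta$ and $e$ if and only if $\ell\in E_x$. Together with the identity principle this gives the claims on $S$. The rank of the hyperplane $\ell^\perp$ is the generic dimension of the image of $E_x$ in $W^*/\mC\ell$, so it is less than $r$ exactly when $\ell\in S$. Thus $W^\circ=S^\perp$. For $W^\circ$ the role of $E_x$ is played by the spaces $E_x/S$, and these have zero intersection.
\end{proof}

In particular $\dim W^\circ-r^\circ=\dim W-r$, and $W$ is nondegenerate if and only if $S=0$.

\subsection{Massey triviality and Massey closedness}
Choose a lifting $\tilde\alpha$. An element $\theta\in\bw^{r+1}W$ gives an $(r+1)$-form $\tilde\theta$ on $X_A$ whose restriction to the fibers is zero. For $v\in T_bB$ we define the Massey product
$$
m_v(\theta)=(\iota_{\tilde v}\tilde\theta)|_{F_b}\in H^0(F_b,\Omega^r_{F_b}),
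$$
where $\tilde v$ is any local lifting of $v$ along $F_b$. Put $\nu(x)=\tilde\alpha(\tilde v(x))\in W^*$. This vector is well defined modulo $E_x$, and
\begin{equation}\label{formula}
m_v(\theta)(e)=\langle\theta,\nu(x)\wedge\alpha(e)\rangle .
\end{equation}
If we add to $\tilde\alpha$ a $W^*$-valued form $\ell$ pulled back from $A$, then $m_v$ changes by $\phi_b\circ\iota_{\ell(v)}$. So the following conditions do not depend on the lifting.

\begin{defn}\label{defmassey}
$W$ is \emph{Massey trivial} if $m_v(\bw^{r+1}U)\subset\phi_b(\bw^rU)$ for all $b$, all $v$ and all subspaces $U\subset W$ of dimension $r+1$. It is \emph{Massey closed} if $m_v(\bw^{r+1}W)\subset\phi_b(\bw^rW)$ for all $b$ and $v$.
\end{defn}

For $r=d$, triviality in the sense of \cite{RZ1,Ri} implies triviality in this pointwise sense, and is implied by Theorem \ref{A}(iii). The two notions will therefore turn out to agree.

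Closedness means that $m_v=\phi_b\circ M$ for some linear map $M\colon\bw^{r+1}W\to\bw^rW$. Taking the transpose and using (\ref{formula}), we see that $W$ is Massey closed if and only if for all $b$ and $v$ there is a linear map $L\colon\bw^rW^*\to\bw^{r+1}W^*$ with
\begin{equation}\label{elle}
L\tau=\nu(x)\wedge\tau\qquad\text{for all }x\in F_b^\reg\text{ and }\tau\in\bw^rE_x .
\end{equation}
Likewise, (\ref{contraz}) and (\ref{formula}) give
\begin{equation}\label{trasl}
m_v=\phi_b\circ\iota_\ell\iff\nu(x)\equiv\ell\bmod E_x\quad\text{for all }x\in F_b^\reg .
\end{equation}
In both cases it is enough to consider $x$ in a nonempty open subset of $F_b^\reg$.

\begin{lem}\label{corechiuso}
If $W$ is Massey closed, then so is $W^\circ$.
\end{lem}
\begin{proof}
Split $W^*=(W^\circ)^*\oplus S$ and let $\sigma$ generate the top exterior power of $S$. Then $E_x=E_x^\circ\oplus S$, where $E^\circ_x$ is the corresponding space for $W^\circ$. If $\nu^\circ$ is the first component of $\nu$, then (\ref{elle}) gives $L(\tau\wedge\sigma)=\nu^\circ(x)\wedge\tau\wedge\sigma$ for $\tau\in\bw^{r^\circ}E_x^\circ$. The map $\wedge\,\sigma$ is injective on $\bw^{r^\circ+1}(W^\circ)^*$. Composing with a left inverse we obtain (\ref{elle}) for $W^\circ$.
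\end{proof}

\section{The conormal variety of a space of $1$-forms}\label{sezconorm}

\subsection{Traces and restrictions to fibers}
We use Abel's theorem in the following form, see \cite{Gr}. Let $q\colon M\dashrightarrow M'$ be a dominant, generically finite map of smooth projective varieties. The trace of a holomorphic form on $M$, given locally by the sum of its pullbacks under the inverse branches of $q$, is holomorphic on $M'$. In particular it vanishes if $M'$ is rational and the form has positive degree. We apply this statement, and the next one, to other varieties by passing to smooth projective models.

\begin{lem}\label{rigid}
Let $\alpha$ be a holomorphic $W^*$-valued $1$-form on a smooth projective variety $M$, and let $g$ be a rational map on $M$. There is a dense Zariski open set $M^*$, on which $g$ is a morphism of constant rank, with the following property. If $G_x$ is the germ at $x\in M^*$ of the fiber of $g$, then for every $k$ the span in $\bw^kW^*$ of the spaces $\bw^k\alpha(T_yG_x)$, $y\in G_x$, does not depend on $x$.
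\end{lem}
\begin{proof}
Resolve $g$ and take the Stein factorization. For $x$ in a dense Zariski open set, $G_x$ is a germ of a fiber $G$ in a smooth projective family with connected fibers and connected base. The span in question is the annihilator of the kernel of $\bw^kW\to H^0(G,\Omega^k_G)\subset H^k(G,\mC)$. This kernel is locally constant by Ehresmann's theorem.
\end{proof}

\subsection{The Gauss map and the zeros of a general form}
Let $\alpha$ be a closed holomorphic $W^*$-valued $1$-form of constant rank on a complex manifold $M$, and put $E_x=\alpha(T_xM)$. The \emph{Gauss map} of $\alpha$ is $\gamma(x)=E_x$, and its \emph{conormal variety} is
$$
\Lambda=\{(x,p)\in M\times W\mid p\in E_x^\perp\},\qquad\pi(x,p)=p .
$$
A local primitive $y$ of $\alpha$ is a submersion onto a submanifold $Z\subset W^*$, and $E_x=T_{y(x)}Z$. The map $(x,p)\mapsto(y(x),p)$ is a submersion from $\Lambda$ to the conormal bundle $N^*Z$, which is a Lagrangian submanifold of $W^*\times W$.

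\begin{lem}\label{gauss}
We have $\ker\alpha\subset\ker d\gamma$. If $p\mapsto x(p)$ is a holomorphic map on an open subset of $W$ such that $p\in E_{x(p)}^\perp$, then equality holds at all the points $x(p)$.
\end{lem}
\begin{proof}
The inclusion holds because $\gamma$ factors locally through $y$. The projection $N^*Z\to W$ is a map between manifolds of the same dimension, and it has the section $p\mapsto(y(x(p)),p)$. So its differential is injective along this section. If $d\gamma(v)=0$ at $x(p)$, then $(\alpha(v),0)$ is tangent to $N^*Z$ at $(y(x(p)),p)$. Hence $\alpha(v)=0$.
\end{proof}

For the space of all holomorphic $1$-forms, the next statement is a theorem of Weissauer \cite{We}. We need it for subspaces, which in general do not come from a quotient of the Albanese variety.

\begin{prop}\label{dominante}
Let $F$ be smooth and projective, let $W\subset H^0(F,\Omega^1_F)$ be nondegenerate and let $\Lambda$ be the conormal variety of $\alpha$ on $F^\reg$. Then $\pi\colon\Lambda\to W$ is dominant.
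\end{prop}
\begin{proof}
The variety $\Lambda$ is a vector bundle over $F^\reg$. The closure $C$ of $\pi(\Lambda)$ is therefore an irreducible cone, and it spans $S^\perp=W$. Take a general point $(x,p)\in\Lambda$, and let $\Theta$ be the tangent space of $N^*Z$ at $(y(x),p)$. It is Lagrangian in $W^*\oplus W$ and projects onto $T_pC$. Hence $\Theta\cap W^*=(T_pC)^\perp$. This says that $\alpha$ maps the tangent space of $\pi^{-1}(p)$ at $(x,p)$ onto $(T_pC)^\perp$, and the same holds at the nearby points of $\pi^{-1}(p)$. By Lemma \ref{rigid} with $k=1$, the space $T_pC$ does not depend on the general point $p\in C$. So $C$ is a linear space, and $C=W$.
\end{proof}

\section{Liftings of Massey closed subspaces}\label{sezchiuso}

\subsection{Families over a disc}
We first treat the case in which $W$ generically generates the cotangent bundle of the fibers.

\begin{prop}\label{chiave}
Let $\sX\to D$ be a smooth projective family over a disc with coordinate $t$, with connected fibers $F_t$ of dimension $r\geq1$. Let $W$ be a nondegenerate Massey closed space of flat $1$-forms of rank $r$. Then there are $t\in D$ and $\ell\in W^*$ such that $m_{\partial/\partial t}=\phi_t\circ\iota_\ell$ on $F_t$.
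\end{prop}
\begin{proof}
\emph{Step 1: the zeros of a general form.}
The conormal varieties $\Lambda_t$ of the fibers form a vector bundle $\Lambda$ over $\bigcup_tF_t^\reg$, and $\dim\Lambda=\dim W+1$. Its closure $\overline\Lambda$ in $\sX\times W$ is an analytic set, proper over $D\times W$. By Proposition \ref{dominante} it maps onto $D\times W$. The images of $\overline\Lambda\setminus\Lambda$ and of the critical points form a closed set of measure zero. Over a ball $U\subset D\times W$ which avoids this set, $\overline\Lambda$ is the disjoint union of the graphs of holomorphic maps
$$
x_1,\dots,x_N\colon U\to\sX,\qquad N\geq1 .
$$
The points $x_i(t,p)$ are the zeros of $p$ in $F_t^\reg$. Each map $x_i(t,\cdot)$ is a submersion to $F_t$, since $\Lambda_t\to F_t^\reg$ is one.

Let $y_i\colon U\to W^*$ be a primitive of $x_i^*\tilde\alpha$, and put
$$
\psi_i=\langle p,y_i\rangle,\qquad\lambda_i=\partial_t\psi_i .
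$$
We write $\nabla$, $\Hess$ and $d_p$ for derivatives with respect to $p$. The derivatives of $y_i$ in $p$ lie in $E_{x_i}$, which is annihilated by $p$. Hence $\nabla\psi_i=y_i$. The vector $\partial_tx_i$ lifts $\partial/\partial t$, so
\begin{equation}\label{lambda}
\nabla\lambda_i=\partial_ty_i\equiv\nu(x_i)\bmod E_{x_i},\qquad
\lambda_i=\langle p,\nabla\lambda_i\rangle=\langle p,\nu(x_i)\rangle .
\end{equation}
The map $Q_i=\Hess\psi_i=\alpha\circ d_px_i\colon W\to W^*$ is symmetric, with image $E_{x_i}$.

\smallskip
\emph{Step 2: averaging.}
Write $i\sim j$ if $\lambda_i=\lambda_j$ identically on $U$. Let $\bar Q_i$ be the average of the $Q_j$ over the indices $j\sim i$. Then $\bar Q_i$ is symmetric and
\begin{equation}\label{hess}
\partial_t\bar Q_i=\Hess\lambda_i .
\end{equation}
If $\bar Q_1$ vanishes identically, then $\nabla\lambda_1$ does not depend on $p$, and the proposition follows from (\ref{lambda}) and (\ref{trasl}). We assume from now on that $\bar Q_1\neq0$, and derive a contradiction.

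Shrink $U$ so that every $\bar Q_i$ has constant rank and $\lambda_i-\lambda_j$ has no zeros for $i\not\sim j$. Fix $t$ such that the slice $U_t$ is not empty, and write $F=F_t$ and $x_i(p)=x_i(t,p)$.

The function $\lambda(x,p)=\langle p,\nu(x)\rangle$ on $\Lambda_t$ is algebraic, because $\tilde\alpha$ is given along the projective variety $F$ by holomorphic sections of $\Omega^1_\sX|_F$. Let $q$ be the map $(\pi,\lambda)$ from $\Lambda_t$ to its image in $W\times\mC$. It is generically finite, and its fiber through $(x_i(p),p)$ consists of the points $(x_j(p),p)$ with $j\sim i$. By Abel's theorem the $W^*$-valued form
$$
\beta=\frac{1}{\deg q}\,q^*\operatorname{Tr}_q\alpha
$$
is holomorphic on a smooth projective model of $\Lambda_t$. This model is birational to the product of $F$ with a projective space, so $\beta$ comes from a holomorphic, hence closed, form on $F$. By construction
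$$
\bar Q_i=\beta\circ d_px_i\quad\text{on }U_t .
$$
So all the $\bar Q_i$ have the same rank $s\geq1$, the generic rank of $\beta$, and the image of $\bar Q_i$ is $\bar E_{x_i}$, where $\bar E_x=\beta(T_xF)$.

Since $r=\dim F$, the form $\alpha$ is injective on $T_xF$ for $x\in F^\reg$. Therefore $\ker Q_i=\ker d_px_i\subset\ker\bar Q_i$. Both maps are symmetric, so their images are the annihilators of their kernels, and
\begin{equation}\label{inclusione}
\bar E_{x_i(p)}\subset E_{x_i(p)}\subset p^\perp .
\end{equation}

\smallskip
\emph{Step 3: the leaves of $\beta$.}
Consider the two rational maps on $F$
$$
\gamma_1(x)=\bar E_x,\qquad\gamma_2(x)=\bigl(\bar E_x,\ \bar E_x+\alpha(\ker\beta_x)\bigr).
$$
Shrink $U_t$ so that the $x_i$ take values in the open sets given by Lemma \ref{rigid} for $\gamma_1$ and $\gamma_2$, and so that the two subspaces in $\gamma_2$ have their generic dimension there. By (\ref{inclusione}) and Lemma \ref{gauss}, the germ $G_i$ at $x_i(p)$ of the fiber of $\gamma_1$ is the germ of a leaf of $\ker\beta$. Its dimension is $r-s$.

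Put $\bar E_i=\bar E_{x_i(p)}$ and $R_i=\bar E_i^\perp$. The preimage $x_i^{-1}(G_i)$ is a germ of a submanifold of codimension $s$ in $W$. By (\ref{inclusione}) it is contained in $R_i$, which also has codimension $s$. Hence:
\begin{equation}\label{foglie}
\text{$x_i$ maps the germ of $R_i$ at $p$ onto $G_i$, and $\ker\bar Q_i=R_i$ along this germ.}
\end{equation}

We claim that, for $x\in x_1(U_t)$,
\begin{equation}\label{trasv}
\bar E_x\cap\alpha(\ker\beta_x)=0 .
\end{equation}
On $G_1$ consider the closed form $\alpha\bmod\bar E_1$, with values in $W^*/\bar E_1=R_1^*$. It has constant rank, and its Gauss map is given by $\gamma_2|_{G_1}$. By (\ref{foglie}), the restriction of $x_1$ to $R_1$ satisfies the hypothesis of Lemma \ref{gauss}. As $p\in U_t$ is arbitrary, we get
$$
\ker d\gamma_2=\{v\in\ker\beta_x\mid\alpha(v)\in\bar E_x\}
$$
at every $x\in x_1(U_t)$. Let $S'\subset W^*$ be the span of the images under $\alpha$ of the tangent spaces to the germ at $x$ of the fiber of $\gamma_2$. The space $\bar E$ is constant along this fiber, so $S'\subset\bar E_x\subset E_x$. By Lemma \ref{rigid}, $S'$ does not depend on $x$. Since $W$ is nondegenerate, Lemma \ref{core} gives $S'=0$. This proves (\ref{trasv}).

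\smallskip
\emph{Step 4: eigenvectors.}
Now fix $p\in U_t$ and put $\nu_i=\nabla\lambda_i(t,p)$. The rank of $\bar Q_i$ is constant on $U$, so two vectors $a,a'\in\ker\bar Q_i$ extend to local sections of the kernel. Differentiating $\bar Q_i(a,a')=0$ in $t$ gives $(\partial_t\bar Q_i)(a,a')=0$. By (\ref{hess}) and (\ref{foglie}), $\nabla\lambda_i$ is then constant modulo $\bar E_i$ along the germ of $R_i$ at $p$. Using (\ref{lambda}), (\ref{inclusione}) and (\ref{foglie}) we conclude that
$$
\nu(x)\equiv\nu_i\bmod E_x\qquad\text{for all }x\in G_i .
$$
Let $L$ be as in (\ref{elle}). If $\tau\in\bw^s\bar E_i$, $x\in G_i$ and $\sigma\in\bw^{r-s}\alpha(T_xG_i)$, then $\tau\wedge\sigma\in\bw^rE_x$. Therefore
\begin{equation}\label{autov}
L(\tau\wedge\sigma)=\nu_i\wedge\tau\wedge\sigma .
\end{equation}
By linearity (\ref{autov}) holds for every $\sigma$ in the span of the spaces $\bw^{r-s}\alpha(T_xG_i)$, $x\in G_i$. By Lemma \ref{rigid} this span does not depend on $i$. So we may use, for all $i$, a generator $\sigma$ of $\bw^{r-s}\alpha(T_{x_1(p)}G_1)$; if $s=r$ this is $\sigma=1$. By (\ref{inclusione}) we have $\iota_p\sigma=0$ and $\iota_p\tau=0$. Contracting (\ref{autov}) with $p$ and using (\ref{lambda}) gives
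\begin{equation}\label{autov2}
(\iota_p\circ L)(\tau\wedge\sigma)=\lambda_i(t,p)\,\tau\wedge\sigma\qquad\text{for all }\tau\in\bw^s\bar E_i .
\end{equation}

\smallskip
\emph{Step 5: the relation.}
The form $\bw^s\beta$ is a holomorphic $s$-form on $F$ with values in $\bw^sW^*$. Pull it back to $\Lambda_t$ and take the trace under $\pi\colon\Lambda_t\to W$. Since $s\geq1$ the trace vanishes, that is,
$$
\sum_{i=1}^N\bw^s\bar Q_i=0 .
$$
Choose $\theta\in\bw^sW$ such that the vectors $\tau_i=(\bw^s\bar Q_i)(\theta)\in\bw^s\bar E_i$ satisfy $\tau_1\neq0$, and put $w_i=\tau_i\wedge\sigma$. Then $\sum_iw_i=0$, and $w_i=w_j$ for $i\sim j$. By (\ref{autov2}), $w_i$ lies in the eigenspace of $\iota_p\circ L$ for the eigenvalue $\lambda_i(t,p)$. Different classes of indices give different eigenvalues, so $\sum_{i\sim1}w_i=0$, and hence $w_1=0$. But $w_1\neq0$ by (\ref{trasv}). This is the desired contradiction.
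\end{proof}

\subsection{The general case}
We return to the fibration $f\colon X\to B$.

\begin{thm}\label{sollev}
A nonzero, nondegenerate, Massey closed subspace $W\subset\Gamma(A,\mD)$ of rank $r$ has a lifting $\tilde\alpha$ of generic rank $r$ on $X_A$.
\end{thm}
\begin{proof}
Take $b\in A$, a nonzero vector $v\in T_bB$ and a small disc $D$ through $b$ tangent to $v$. Cutting $f^{-1}(D)$ with $d-r$ general hyperplanes and shrinking $D$, we obtain a smooth family with connected fibers of dimension $r$. Restriction to the new fibers commutes with wedge products and Massey products. By the Lefschetz theorem it is injective on holomorphic forms of degree at most $r$. So $W$ remains Massey closed and nondegenerate of rank $r$, and an identity $m_{\partial/\partial t}=\phi_t\circ\iota_\ell$ can be checked after restriction. Applying Proposition \ref{chiave} to every subdisc of $D$, we find such an identity for a dense set of $t\in D$.

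By Lemma \ref{core}, $\ell\mapsto\phi\circ\iota_\ell$ embeds $W^*\otimes\sO_A$ as a subbundle of $\Hom(\bw^{r+1}W,f_*\Omega^r_{X_A/A})$. By continuity $m_v$ lies in this subbundle, for all $b$ and $v$. Hence there is a holomorphic $W^*$-valued $1$-form $\ell$ on $A$ with $m_v=\phi_b\circ\iota_{\ell(v)}$. Starting from the lifting $\tilde\alpha$ used to define $m_v$, put $\alpha'=\tilde\alpha-f^*\ell$. By (\ref{trasl}) we have $\alpha'(T_xX)=E_x$ for all $x\in F_b^\reg$. So $\alpha'$ has generic rank $r$.

It remains to see that $\alpha'$ is closed. Let $v_1,v_2\in T_bB$ and $x\in F_b^\reg$. Near $x$ the bundle $\ker\alpha'$ surjects onto $f^*T_B$, so it has local sections $\xi_1,\xi_2$ which lift $v_1,v_2$ at $x$. Then
$$
d\ell(v_1,v_2)=-d\alpha'(\xi_1,\xi_2)(x)=\alpha'([\xi_1,\xi_2])(x)\in E_x .
$$
As $x$ is arbitrary and $S=0$, we get $d\ell=0$.
\end{proof}

\section{Higher irrational pencils and monodromy}\label{sezmon}

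In the first two subsections $W\neq0$ is nondegenerate of rank $r$, and $\tilde\alpha$ is a lifting of generic rank $r$.

\subsection{A Castelnuovo--de Franchis theorem near a fiber}

\begin{prop}\label{locale}
There are a smooth projective variety $Y_1$ of dimension $r$ and a meromorphic map $g\colon X_A\dashrightarrow Y_1$, dominant on the general fiber, such that $\tilde\alpha$ is the pullback of a holomorphic $W^*$-valued form on $Y_1$. Moreover every element of $W$ has finite monodromy orbit.
\end{prop}
\begin{proof}
The Gauss map $\gamma$ of $\tilde\alpha$ is a meromorphic map from $X_A$ to the Grassmannian of $r$-planes in $W^*$, and on the fibers it is the Gauss map of $\alpha$. By Lemma \ref{gauss} and Proposition \ref{dominante}, $d\gamma$ vanishes on $\ker\tilde\alpha$ and has generic rank $r$ on the fibers. Pulling back suitable rational functions by $\gamma$, we get meromorphic functions $z_1,\dots,z_r$ whose differentials vanish on $\ker\tilde\alpha$ and are independent on the general fiber. Thus $\tilde\alpha=\sum_ja_j\,dz_j$, with meromorphic $W^*$-valued functions $a_j$. Contracting $d\tilde\alpha=0$ with $\ker\tilde\alpha$ shows that the $da_j$ also vanish on $\ker\tilde\alpha$.

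So at a general point $x\in X_A$ the map $g=(z_j,a_j)_j$ has rank $r$, and so does its restriction to the fiber $F_b$ through $x$. Therefore $g$ sends a neighborhood of $x$ into the Zariski closure of $g(F_b)$, which is an irreducible variety of dimension $r$. By the identity principle it sends all of $X_A$ into this variety. Let $Y_1$ be a smooth projective model of it. The expression $\sum_ja_j\,dz_j$ defines a rational form on $Y_1$, whose pullback to $F_b$ is holomorphic. Cutting $F_b$ down to dimension $r$ and taking the trace, we see that this form is holomorphic on $Y_1$.

The composition $a_0\colon X_A\dashrightarrow Y_1\to\Alb(Y_1)$ is a meromorphic map from a manifold to a torus, hence it is holomorphic. Let $H\subset H^1(F_b,\mathbb{Z})$ be the pullback under $a_0$ of $H^1(\Alb(Y_1),\mathbb{Z})$. Then
$$
W\subset H\otimes\mC\subset\mD_b\oplus\overline{\mD}_b .
$$
The monodromy is unitary on $\mD_b\oplus\overline{\mD}_b$. So the orbit of an element of $H$ is a bounded subset of the lattice $H^1(F_b,\mathbb{Z})$, and is finite. Hence the elements of $W$ have finite orbits too.
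\end{proof}

\subsection{Construction of the pencil}
By Proposition \ref{locale}, the subgroup $\Pi\subset\pi_1(B^0,b)$ which fixes $W$ pointwise has finite index. Let $B'\to B^0$ be the corresponding covering, and identify $A$ with its lifting through the base point. Let $f'\colon X'\to B'$ be the base change of $f$, and $\overline{X}{}'$ a smooth projective compactification of $X'$.

\begin{thm}\label{pencil}
There is a higher irrational pencil $h\colon\overline{X}{}'\to Y$, with $Y$ of general type and of dimension $r$, such that $W\subset h^*H^0(Y,\Omega^1_Y)$ on the fibers over $A$.
\end{thm}
\begin{proof}
By Deligne's theorem \cite[4.1.1]{De}, the invariant part $H^1(F_b,\mQ)^\Pi$ is the image of $H^1(\overline{X}{}',\mQ)$. So it is a Hodge substructure, and its preimage under $a_0^*$ is $H^1(T,\mQ)$ for a quotient abelian variety $T$ of $\Alb(Y_1)$. We now write $a_0$ for the induced map $X_A\to T$. The forms of $W$ are still pulled back from $T$.

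Polarizable Hodge structures are semisimple, so $a_0^*\colon H^1(T,\mQ)\to H^1(F_b,\mQ)^\Pi$ lifts to a morphism of Hodge structures with target $H^1(\overline{X}{}',\mQ)$. After multiplying $a_0$ by a positive integer, we may assume that this lifting is induced by a morphism $a\colon\overline{X}{}'\to T$. On every fiber over $A$ the maps $a$ and $a_0$ act in the same way on $H^1$, so they differ by a translation.

Let $Z\subset T$ be the image of $Y_1$. It has dimension $r$, because $W$ has rank $r$. There is a linear map $\operatorname{Lie}T\to W^*$ which, for general $x$, sends $T_{a_0(x)}Z$ isomorphically onto $E_x$. The Lie algebra of the stabilizer of $Z$ lies in all these tangent spaces, so it injects into $S=0$. Thus the stabilizer is finite. Dividing $T$ by it, we may assume that it is trivial. By Ueno's theorem \cite[Theorem 10.9]{U}, $Z$ is of general type.

The set
$$
\Gamma=\{(b',c)\in B'\times T\mid a(F_{b'})\subset Z+c\}
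$$
is Zariski closed. Its image in $B'$ is closed and contains $A$, so it is all of $B'$. The space $W$ extends to global sections on $B'$, which are pulled back from $T$ by $a$ and have rank $r$ on every fiber. Hence $a(F_{b'})=Z+c$ for $(b',c)\in\Gamma$, and $c$ is determined by $b'$. So $\Gamma\to B'$ is proper and bijective, and $\Gamma$ is the graph of a morphism $c\colon B'\to T$.

The map $a-c\circ f'\colon X'\to Z$ extends to $\overline{X}{}'$, since $Z$ lies in an abelian variety. Let $h\colon\overline{X}{}'\to Y$ be its Stein factorization. The normal variety $Y$ is finite over $Z$, so it is of general type and of maximal Albanese dimension. On the fibers over $A$ the forms of $W$ are pulled back from $Y$. In particular $q(Y)\geq\dim W>r$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Assume (i). The core $W^\circ$ is nonzero, nondegenerate and Massey closed, by Lemmas \ref{core} and \ref{corechiuso}. By Theorem \ref{sollev} it has a lifting of generic rank $r^\circ$. Proposition \ref{locale} shows that $\mW^\circ$ has finite monodromy, and Theorem \ref{pencil} gives (iv), for the covering described in Theorem \ref{B}.

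Assume (iv). Lift $W^\circ$ to forms pulled back from $Y$, and lift a complement of $W^\circ$ in $W$ to arbitrary closed forms. These liftings generate a sheaf of rank at most $r^\circ+\dim S=r$, which is (iii). For a lifting as in (iii) all the maps $m_v$ vanish, which gives (ii). Finally (ii) implies (i), because $\bw^{r+1}W$ is spanned by decomposable elements.

It remains to describe the stalk of $\mW^\circ$. The parallel transport of $W^\circ$ along a loop in $B^0$ is the restriction of the same forms of $\overline{X}{}'$ to the fiber over the endpoint of the lifted path. This gives the inclusion in Theorem \ref{B}. On the fibers over $A$, the space $h^*H^0(Y,\Omega^1_Y)$ contains $W^\circ$ and is Massey trivial of rank $r^\circ$. If $W^\circ$ is maximal, the two spaces coincide and the inclusion is an equality.\qed

\section{Semi-ampleness and examples}\label{sezesempi}

\subsection{Consequences}
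The first corollary removes strictness from the corresponding statement of \cite{RZ1}, and replaces triviality by closedness.

\begin{cor}\label{semiample}
If $\mD$ is generated by the cores of Massey closed subspaces, then it has finite monodromy. If in addition $f$ is semistable over a curve and $\bw^d\mD\to\mD^d$ is surjective, then $f_*\omega_{X/B}$ is semi-ample.
\end{cor}
\begin{proof}
By Theorem \ref{B} the stalk of $\mD$ is spanned by vectors with finite orbit. The local system $\mD^d$ is a quotient of $\bw^d\mD$, so its monodromy is finite too. Hence $\sU$ is semi-ample by \cite{CD}, and $\sA$ is ample.
\end{proof}

For instance, let $f$ be semistable over a curve, let the stalk of $\mD$ be nondegenerate of rank $d$, and let $\bw^d\mD\to\mD^d$ be surjective. Then $f_*\omega_{X/B}$ is semi-ample as soon as the Massey products of $\mD$ have no component in the ample summand $\sA$.

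Since the core is nonzero whenever $\dim W>r$, irreducible local systems need no nondegeneracy assumption.

\begin{cor}
An irreducible local subsystem of $\mD$ has finite monodromy if it contains a Massey closed subspace whose dimension is larger than its rank.
\end{cor}

Closedness is a linear condition, so it can be checked with characters. The next corollary extends the criterion of \cite{RZ1} for fibers of odd dimension with an involution.

\begin{cor}
Let a finite group $G$ act on $X$ over $B$, and let $W$ be $G$-stable of rank $r<\dim W$. Suppose that $\bw^{r+1}W$ and $H^0(F,\Omega^r_F)/\phi(\bw^rW)$ have no irreducible constituent in common. Then $W$ is Massey trivial and $\mW^\circ$ has finite monodromy.
\end{cor}
\begin{proof}
The map between these two spaces induced by $m_v$ does not depend on the lifting. It is therefore $G$-equivariant, and so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
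We use the family of cyclic covers of $\mP^1$ of degree $7$ with exponents $(1,1,1,4)$, studied in \cite{CD}:
$$
C_t\colon\quad y^7=x(x-1)(x-t).
$$
Let $\mathcal{C}\to B$ be a semistable model, obtained after a base change. For $j=1,\dots,6$, let $V_j\subset H^0(C_t,\omega_{C_t})$ be the eigenspace spanned by the holomorphic forms of type $x^k\,dx/y^j$. The dimensions of these spaces are $0,0,1,1,2,2$. The nontrivial eigenspaces of $H^1(C_t,\mC)$ have dimension $2$, so $V_5$ and $V_6$ are flat. Catanese and Dettweiler proved that both have infinite monodromy.

Let $Y$ be a product of $d-1$ curves of genus $2$. The space $W_Y=H^0(Y,\Omega^1_Y)$ is nondegenerate of rank $d-1$. We take $X=Y\times\mathcal{C}$, which is semistable over $B$.

(a) Choose $\eta\in V_6$ with infinite orbit, and put $W=W_Y\oplus\mC\eta$. This space has rank $d$, dimension $2d-1$ and core $W_Y$. Lifting $W_Y$ by pullback from $Y$ gives a lifting of $W$ of rank $d$, so $W$ is Massey trivial. Every element of $W\setminus W_Y$ has infinite orbit.

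(b) The space $W=W_Y\oplus V_6$ is nondegenerate of rank $d$ and has infinite monodromy. By averaging, choose a lifting of $V_6$ which is equivariant for the covering group. The Massey product of a basis of $V_6$ then lies in the eigenspace of the square of the character, which is $V_5$. For this lifting, a nonzero product of $d+1$ basis elements of $W$ must involve $d-1$ elements of $W_Y$ and both basis elements of $V_6$. So all the Massey products lie in $H^0(Y,\omega_Y)\otimes V_5\subset\mD^d_b$. Changing the lifting adds elements of $\phi_b(\bw^dW)\subset\mD^d_b$.\qed

\medskip
We do not know whether (b) can occur with $W$ equal to the whole stalk of $\mD$. By Corollary \ref{semiample} it cannot when $\bw^d\mD\to\mD^d$ is surjective.

\begin{rmk}\label{iperell}
The equivalence of (i) and (ii) fails for a single infinitesimal deformation. Let $C$ be a hyperelliptic curve of genus at least $3$, and let $\xi\in H^1(C,T_C)$ be nonzero and anti-invariant. All the forms in $W=H^0(C,\omega_C)$ lift along $\xi$, and their Massey products lie in $W$. However, a base point free pencil in $W$ with trivial Massey product would split the extension defined by $\xi$, by the adjoint theorem of \cite{CP}.
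\end{rmk}

\end{document}
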